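\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\tn}[1]{\|#1\|_{*}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Dirac operators and the H\"uckel spectrum of fullerenes}
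\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues near zero of the adjacency matrix of a fullerene. We prove that they agree, one by one, with those of a Dirac operator on a flat sphere with twelve conical points carrying non-abelian Aharonov-Bohm fluxes. The error is quadratic in the energy and in the inverse distance between the pentagons. This justifies the continuum model proposed by Gonz\'alez, Guinea and Vozmediano in 1992 and determines its boundary condition, whose parameter is $\Gamma(4/5)/\Gamma(1/5)$. We deduce two-term asymptotics for fullerenes of fixed shape with $n\to\infty$ vertices. In the leapfrog case the six lowest empty levels are of exact order $n^{-4/5}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In 1985 Kroto {\it et al.} \cite{KH85} discovered the molecule $\mathrm{C}_{60}$, the first of the closed carbon cages now known as fullerenes. Mathematically, a {\it fullerene} is a cubic plane graph $G$ whose faces are hexagons, apart from twelve pentagons. In the H\"uckel, or tight-binding, approximation its electronic levels are, up to a negative factor, the eigenvalues
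\[
\lambda_1\geq\lambda_2\geq\dots\geq\lambda_n
\]
of the adjacency matrix $A$, where $n$ is the number of atoms. The neutral molecule fills the first $n/2$ levels. Its chemistry is therefore governed by the middle of the spectrum, above all by the highest occupied level $\lambda_{n/2}$ and the lowest empty one $\lambda_{n/2+1}$ \cite{FM95}.

For the flat honeycomb lattice this part of the spectrum is described by two massless Dirac operators \cite{Wa47}. Gonz\'alez, Guinea and Vozmediano \cite{GGV92,GGV93} proposed that the same is true of large fullerenes, provided that each pentagon is regarded as a conical point threaded by a non-abelian Aharonov-Bohm (AB) flux. After spreading curvature and fluxes uniformly over the sphere they found six zero modes, which they matched with six numerically small levels of $\mathrm{C}_{60},\mathrm{C}_{240},\mathrm{C}_{540},\dots$ The gauge field of several pentagons was analyzed further by Lammert and Crespi \cite{LC00}.

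With concentrated fluxes, however, the model is incomplete, because the Dirac operator is not essentially self-adjoint and needs a boundary condition at every pentagon. Sitenko and Vlasii \cite{SV07} carry the extension parameter as a free constant. Roy and Stone \cite{RS10} showed that the boundary condition decides whether zero modes and bound states occur at the tip of a cone. For a square and for pairs of pentagons they chose it by comparison with numerical spectra. To our knowledge, it has remained open whether the continuum model describes the eigenvalues of large fullerenes and which boundary condition the lattice selects.

The rigorous results closest to this question concern different situations. Dirac cones and continuum limits have been established for flat lattices, see \cite{CGJ22,FLW18,IJ22}. On surfaces with conical points, Cimasoni \cite{Ci12} studied limits of discrete holomorphic functions on bipartite graphs, and Izyurov and Khristoforov \cite{IK22} obtained asymptotics for determinants of graph Laplacians. Fullerenes are not bipartite, and the eigenvalues of interest lie far from the edges of the spectrum. In spectral graph theory the median eigenvalues were put forward by Fowler and Pisanski \cite{FP10}, and they are known to lie in $[-1,1]$ for all connected subcubic graphs except the Heawood graph \cite{AJJ25}. Spectra of growing cubic graphs of fixed shape were examined in \cite{ONT19}. The principal exact result for fullerenes is the theorem of Manolopoulos, Woodall and Fowler \cite{MWF92} (see also \cite{FR98}) that
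\begin{equation}\label{eq:MWF}
\lambda_{n/2}>0>\lambda_{n/2+1}\qquad\text{for every {\it leapfrog} fullerene,}
\end{equation}
that is, for the truncated dual of any fullerene. Fowler and Ceulemans \cite{FC95} associated the six low-lying empty levels of these molecules with the symmetries of translations and rotations.

In this work we prove that the continuum model is correct for all fullerenes whose pentagons are far apart. No symmetry or genericity is assumed, and the constant in the error bound is absolute. We find the boundary condition in closed form and identify the lattice level that corresponds to each continuum level.

\subsection{The model: a Dirac operator with twelve fluxes}

Let $\zeta=e^{i\pi/3}$, $\omega=\zeta^2$ and $\E=\Z[\zeta]$. We realize the honeycomb lattice as $\Lambda=\E\setminus\sqrt{-3}\,\E$, with points at unit distance adjacent, so that the centres of the hexagons form $\sqrt{-3}\,\E$. Each $v\in\Lambda$ is congruent modulo $3\E$ to exactly one sixth root of unity $\chi(v)$, and $\chi$ takes all six values on every hexagon. The neighbours of $v$ are
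\begin{equation}\label{eq:nb}
v_k=v+\chi(v)\,\omega^k,\qquad \chi(v_k)=-\chi(v)\,\omega^{-k},\qquad k=0,1,2.
\end{equation}
A function $u=(a,b)$ with values in $\CC^2$ is sampled on the lattice by
\[
(Su)(v):=\gamma\re\big(a(v)\chi(v)^{-1}+b(v)\chi(v)^{-2}\big),
\]
where $\gamma^2=3\sqrt3/2$ is the area of a hexagon. Constant functions $u$ give the four-dimensional space $Z$ of real $3\E$-periodic solutions of $A\psi=0$. For them the sum of $|Su|^2$ over any hexagon equals $3\gamma^2|u|^2$. For smooth $u$, Taylor's formula and \eqref{eq:nb} yield
\begin{equation}\label{eq:taylor}
|(ASu-SDu)(v)|\leq C\sup|\nabla^2u|,\qquad D(a,b):=3\,(\partial b,-\db a),
\end{equation}
where $\partial=\partial/\partial z$ and the supremum is taken over the three edges at $v$.

We also need Haldane's operator \cite{Ha88}. On a cubic plane graph, let $(N\psi)(v)$ be the sum of $\psi$ over the endpoints of the three two-step paths from $v$ that turn left, minus the same sum for right turns. This operator is real and antisymmetric. On $\Lambda$ a left turn multiplies $\chi$ by $\omega$, so for constant $u$
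\begin{equation}\label{eq:I}
NSu=3\sqrt3\,SIu,\qquad I(a,b):=(-ia,ib).
\end{equation}
Note that $I^2=-1$ and $ID=-DI$.

Given a fullerene $G$, glue equilateral triangles of side $\sqrt3$ according to its dual triangulation, as in \cite{Th98}. The result is an oriented sphere $X$, flat outside the set $P$ of the twelve centres of the pentagons, where the cone angle is $5\pi/3$. The vertices of $G$ are the barycentres of the triangles. We set
\[
r(x):=\dist(x,P),\qquad d:=\min\{\dist(p,p')\,:\,p,p'\in P,\ p\neq p'\}.
\]
On $X\setminus P$ we use oriented isometric charts that map $G$ into $\Lambda$. The transition maps $z\mapsto\zeta^kz+\tau$, $\tau\in\sqrt{-3}\,\E$, act orthogonally on $Z\cong\CC^2$ and so define a flat {\it real} vector bundle of rank four. The operators $S$, $D$ and $I$ are well defined on its sections, since \eqref{eq:taylor} and \eqref{eq:I} characterize $D$ and $I$ in terms of the graph. If $\tau\in3\E$, the transition function is
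\begin{equation}\label{eq:trans}
(a,b)\mapsto(\zeta^ka,\zeta^{2k}b).
\end{equation}
The other translations mix $a$ with $\bar b$, which is why the twelve fluxes need not commute. Unless stated otherwise our Hilbert spaces are real, and $L^2$ is the space of square-integrable sections.

The faces of $\Lambda$ fall into three {\it colours}, the classes of their centres modulo $3\E$. The local colours form a three-sheeted covering $Y$ of $X\setminus P$. Its monodromy around $p$ fixes the colour of the pentagon and exchanges the other two. Thus $Y$ is disconnected precisely when one colour is globally defined, and this colour then contains all the pentagons. This is the usual characterization of leapfrog fullerenes \cite{FM95}.

\subsection{Self-adjoint realizations}

At each $p\in P$ fix a multivalued chart $z=re^{i\vartheta}$ centred at $p$. When $\vartheta$ increases by $5\pi/3$, the components $a$ and $b$ are multiplied by $\zeta^{-1}$ and $\zeta^{-2}$. The equation $Du=0$ says that $a$ and $\bar b$ are holomorphic, so its local solutions are series in the powers $z^e$, with
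\begin{equation}\label{eq:exps}
e\in-\tfrac15+\tfrac65\Z\quad\text{for } a,\qquad\qquad e\in\tfrac25+\tfrac65\Z\quad\text{for } \bar b.
\end{equation}
Only the exponents $-1/5$ and $-4/5$ give singular square-integrable terms. Let $\dom_{\max}$ consist of the $u\in L^2$ such that $Du\in L^2$ in the sense of distributions on $X\setminus P$. We write $[f](r)$ for the root mean square of $f$ on the circle of radius $r$ around $p$.

\begin{proposition}[Self-adjoint realizations $D_\kappa$]\label{prop:sa}
\mbox{}\\
Let $G$ be any fullerene.
\begin{enumerate}[i)]
\item For $u\in\dom_{\max}$ and $p\in P$ there are unique $c_p=c_p(u)$ and $q_p=q_p(u)$ in $\CC$ such that $\big[u-(c_p\,z^{-1/5},\,q_p\,\bar z^{-4/5})\big](r)$ stays bounded as $r\to0$.
\item For $\kappa\in\R$, the restriction $D_\kappa$ of $D$ to
\[
\dom(D_\kappa):=\big\{u\in\dom_{\max}\;\big|\;q_p(u)=\kappa\,c_p(u),\ \forall\,p\in P\big\}
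\]
is self-adjoint and has compact resolvent.
\item Its eigenvalues, repeated according to multiplicity, have a unique labelling $\mu_j(\kappa)$, $j\in\Z$, which is non-increasing in $j$, continuous in $\kappa$, and satisfies $\mu_{1-j}(0)=-\mu_j(0)$.
\end{enumerate}
\end{proposition}

The realization $D_0$ is the least singular one, and its boundary condition is invariant under dilations.

\subsection{Heuristic derivation of the boundary condition}

Near an isolated pentagon, an eigenvector with a small eigenvalue should resemble a solution of $A\psi=0$ on the infinite lattice cone $\mathcal K$, which consists of five $60^\circ$ sectors of $\Lambda$ around the centre of a face. The boundary condition should then be visible in the behaviour of this solution at large distance. The solution can be computed exactly. For $\psi$ on $\mathcal K$, let $\|\psi\|_\rho$ be its $\ell^2$ norm on the annulus $\rho\leq r<2\rho$.

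\begin{proposition}[Zero-energy solution on the cone]\label{prop:Psi}
\mbox{}\\
There is a function $\Psi:\mathcal K\to\CC$ such that $A\Psi=0$ and
\begin{equation}\label{eq:Psi}
\Psi(v)=v^{-1/5}\chi(v)^{-1}+\kappa_*\,\bar v^{-4/5}\chi(v)^{-2}+\mathcal O\big(r^{-6/5}\big),\qquad \kappa_*:=\frac{\Gamma(4/5)}{\Gamma(1/5)}\approx0.2536.
\end{equation}
Every real solution of $A\psi=0$ on $\mathcal K$ with $\|\psi\|_\rho=o(\rho)$ as $\rho\to\infty$ has the form $\re(c\Psi)$, $c\in\CC$.
\end{proposition}

Comparing \eqref{eq:Psi} with Proposition \ref{prop:sa} suggests the choice $\kappa=\kappa_*$. The next theorem confirms it.

\subsection{Main results}

\begin{theorem}[Continuum approximation]\label{thm:main}
\mbox{}\\
There is an absolute constant $C$ such that, for every fullerene with $n$ vertices and every $j\in\Z$ with $1\leq n/2+3+j\leq n$,
\begin{equation}\label{eq:main}
\big|\lambda_{n/2+3+j}-\mu_j(\kappa_*)\big|\leq C\big(\mu_j(\kappa_*)^2+d^{-2}\big).
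\end{equation}
\end{theorem}

\begin{remark}[Range of validity]
\mbox{}\\
No relation between $d$ and $n$ is required, so the theorem covers wide nanotubes of any length whose pentagons are far apart. The index $j$ may grow with $n$. The estimate carries no information when two pentagons stay at bounded distance. Such a cluster is a different defect, which we do not treat.
\end{remark}

Fullerenes of fixed shape are produced by the Goldberg-Coxeter construction \cite{DD04}. Given $G$ and $w\in\E\setminus\{0\}$, multiply all the charts of $X$ by $w$ and pull back $\Lambda$. This gives a fullerene $G_w$ with $|w|^2$ times as many vertices. It is a leapfrog whenever $3$ divides $|w|^2$, and $G_{\sqrt{-3}}$ is the truncated dual of $G$. The icosahedral fullerenes arise in this way from the dodecahedron.

For a fullerene with $n$ vertices set $\alpha_j:=n^{1/2}\mu_j(0)$. On each eigenspace of $D_0$ consider the quadratic form
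\[
u\mapsto n^{4/5}\sum_{p\in P}|c_p(u)|^2 .
\]
Let $\beta_j\geq0$ be its eigenvalues in non-decreasing order, with $j$ running over the labels of that eigenspace.

\begin{theorem}[Two-term asymptotics]\label{thm:two}
\mbox{}\\
Let $G$ be any fullerene. The numbers $\alpha_j,\beta_j$ of $G_w$ depend only on $G$ and on whether $3$ divides $|w|^2$. For each fixed $j\in\Z$, as the number $n$ of vertices of $G_w$ tends to infinity,
\begin{equation}\label{eq:two}
\lambda_{n/2+3+j}(G_w)=\alpha_j\,n^{-1/2}-\frac{5\pi\,\Gamma(4/5)}{2\,\Gamma(1/5)}\;\beta_j\,n^{-4/5}+\mathcal O(n^{-1}).
\end{equation}
\end{theorem}

The leading term vanishes exactly for the zero modes of $D_0$. These can be described through the complex structure of $X$.

\begin{proposition}[Zero modes]\label{prop:zero}
\mbox{}
\begin{enumerate}[i)]
\item For a leapfrog fullerene, $\ker D_0$ consists of the sections $(a,0)$ such that $a\,\partial_z$ is a holomorphic vector field on the Riemann sphere $X$. Its real dimension is $6$, and $\beta_j>0$ for $-2\leq j\leq3$.
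\item For any other fullerene, $\dim\ker D_0\in\{0,2\}$. For the dodecahedron, $\ker D_0=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{remark}[Frontier levels]
\mbox{}\\
Along a leapfrog family such as $\mathrm{C}_{60},\mathrm{C}_{240},\mathrm{C}_{540},\dots$, the six levels $\lambda_{n/2+1},\dots,\lambda_{n/2+6}$ are asymptotic to negative multiples of $n^{-4/5}$, while $\lambda_{n/2}\sim\alpha_{-3}n^{-1/2}$ with $\alpha_{-3}>0$. The six zero modes of \cite{GGV92} are thus the infinitesimal M\"obius transformations, and the boundary condition accounts for their displacement from zero. It also follows that \eqref{eq:main} is false for every $\kappa\neq\kappa_*$. Large icosahedral fullerenes which are not leapfrogs behave differently: all their eigenvalues have modulus at least a constant times $n^{-1/2}$.
\end{remark}

\section{Proofs}

We denote by $C$ and $c$ positive constants that may change from line to line. In \S\S\ref{sec:cone}--\ref{sec:shift} they do not depend on the fullerene.

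\subsection{The continuum operator}

We describe the realizations by cut-off defect functions at the fluxes and a finite-rank Kre{\u\i}n formula. This scheme was used by Correggi and Fermi \cite{CF23} for Schr\"odinger operators with several AB fluxes, and the abstract formula is in \cite{Po01}. We begin with a local expansion.

\begin{lemma}\label{lem:dbar}
\mbox{}\\
Let $f$ be square-integrable on the cone disc $r<2$, with the monodromy of one of the two sets of exponents \eqref{eq:exps}. Let $s\in\{0,\frac12\}$. Assume that $\db f$ is locally square-integrable away from the apex and that $\int_\rho^{2\rho}[\db f]\,\mathrm dr\leq M\rho^s$ for $0<\rho\leq1$. Then there are coefficients $k_e$, indexed by the exponents $e\in(-1,s)$ of that set, such that
\[
\textstyle\sum_e|k_e|+r^{-s}\big[f-\sum_ek_ez^e\big](r)\leq C\,(M+\|f\|),\qquad 0<r\leq\frac74.
\]
\end{lemma}

\begin{proof}
Choose $r_0\in(\frac74,2)$ with $[f](r_0)\leq C\|f\|$. Expand $f=\sum_e f_e(r)\exp(ie\vartheta)$ and $\db f=\sum_e g_e(r)\exp(i(e+1)\vartheta)$. Then $(r^{-e}f_e)'=2r^{-e}g_e$, so that
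\begin{align*}
f_e(r)&=k_er^e+2\int_0^r(r/t)^eg_e(t)\,\mathrm dt&&(e<s),\\
f_e(r)&=(r/r_0)^ef_e(r_0)-2\int_r^{r_0}(r/t)^eg_e(t)\,\mathrm dt&&(e>s).
\end{align*}
Since $|e-s|\geq\frac1{10}$, in both integrals $(r/t)^e\leq(r/t)^s\min\{r/t,t/r\}^{1/10}$. By Minkowski's inequality and a dyadic decomposition, the sequence of integral terms has $\ell^2$ norm at most $CMr^s$. The terms $(r/r_0)^ef_e(r_0)$ contribute at most $C\|f\|r^s$. Square-integrability forces $k_e=0$ for $e\leq-1$, and evaluation at $r_0$ bounds the remaining $k_e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
By the Cauchy-Schwarz inequality, the hypothesis of Lemma \ref{lem:dbar} holds with $s=0$ whenever $\db f\in L^2$. Applying the lemma to $a$ and $\bar b$ on a rescaled disc around $p$ proves {\it i)}. It also shows that $c_p,q_p$ are continuous in the graph norm, and that bounded subsets of $\dom_{\max}$ have uniformly small mass near $P$. By interior ellipticity and Rellich's theorem, $\dom_{\max}$ is compactly embedded in $L^2$.

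For $u=(a,b)$ and $u'=(a',b')$ in $\dom_{\max}$, Stokes' formula and {\it i)} give
\begin{equation}\label{eq:green}
\langle u,Du'\rangle-\langle Du,u'\rangle=3\re\int_X\big(\partial(\bar ab')-\db(\bar ba')\big)=-\frac{5\pi}2\sum_p\re\big(\bar c_pq'_p-\bar q_pc'_p\big).
\end{equation}
Cutting off the functions $(c_pz^{-1/5},q_p\bar z^{-4/5})$ shows that all values of $(c_p,q_p)_{p\in P}$ occur. The adjoint of $D_\kappa$ is a restriction of $D$ to a subspace of $\dom_{\max}$, and by \eqref{eq:green} this subspace is $\dom(D_\kappa)$. This proves {\it ii)}.

Let $\bm\tau u:=(c_p(u))_{p}\in\CC^{12}$. For real $E$ outside the spectrum of $D_0$ put $R:=(D_0-E)^{-1}$ and $\mathcal G:=(\bm\tau R)^*$. Then $(D-E)\mathcal Gx=0$ on $X\setminus P$, and \eqref{eq:green} gives $q_p(\mathcal Gx)=\frac2{5\pi}x_p$. Hence the solutions of $(D-E)u=f$ in $\dom_{\max}$ are the functions $Rf+\mathcal Gx$. Impose the boundary condition and write $k=5\pi\kappa/2$. We find that $E$ is in the resolvent set of $D_\kappa$ exactly when $1-k\bm\tau\mathcal G$ is invertible, and that then
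\begin{equation}\label{eq:krein}
(D_\kappa-E)^{-1}=R+k\,\mathcal G\,(1-k\bm\tau\mathcal G)^{-1}\mathcal G^*.
\end{equation}
Since $I$ preserves $\dom(D_0)$, the spectrum of $D_0$ is symmetric and its kernel has even dimension. This fixes the labels at $\kappa=0$. By \eqref{eq:krein}, every $D_\kappa$ has infinitely many eigenvalues of both signs. Near any given $\kappa$ we may choose $E$ so that \eqref{eq:krein} is norm continuous. The min-max principle then shows that the eigenvalues, counted upwards and downwards from $E$, are continuous. The labels therefore continue uniquely, which proves {\it iii)}.
\end{proof}

First-order perturbation theory applied to \eqref{eq:krein} gives, for a fixed fullerene and fixed $j$,
\begin{equation}\label{eq:pert}
\mu_j(\kappa)=\alpha_j\,n^{-1/2}-\tfrac{5\pi}2\,\kappa\,\beta_j\,n^{-4/5}+\mathcal O(\kappa^2),\qquad\kappa\to0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
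If $u\in\ker D_0$, then $a$ and $\bar b$ are holomorphic in every chart. In the chart centred at $p$ we have $a=c_pz^{-1/5}+\mathcal O(r)$ and $\bar b=\mathcal O(r^{2/5})$.

{\it i)} Use the charts that place the global colour on $3\E$. By \eqref{eq:trans}, $a\,\partial_z$ and $\bar b\,\mathrm dz^2$ are globally defined. In the local uniformizer $t=z^{6/5}$ they are constant multiples of $z^{1/5}a\,\partial_t$ and $z^{-2/5}\bar b\,\mathrm dt^2$. Thus $u\in\ker D_0$ if and only if both are holomorphic on the whole sphere. The sphere has no non-zero holomorphic quadratic differential, and its holomorphic vector fields form a space of complex dimension three. A non-zero field has at most two zeros, so $\sum_p|c_p|^2$ is positive definite on the kernel.

{\it ii)} Regard $\ker D_0$ as a complex space with $-I$ as multiplication by $i$, so that $\bar b$ is complex linear in $u$. Each sheet of $Y$ selects the charts that place its colour on $3\E$. Hence $\bar b\,\mathrm dz^2$ is a holomorphic quadratic differential on $Y$. By \eqref{eq:trans}, the product $\Delta(u)$ of the values of $\bar b$ on the three sheets is a single-valued holomorphic function on $X\setminus P$. Near $p$ one factor is $\mathcal O(r^{2/5})$ and the other two are $\mathcal O(r^{-1/5})$. So $\Delta(u)$ is a constant, and $\Delta$ is a cubic form on $\ker D_0$.

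Suppose that $\Delta(u)=0$. The differential then vanishes on an open subset of the connected surface $Y$, and hence everywhere. By \eqref{eq:nb}, an element of $Z$ with $b=0$ changes sign along the edge from $v$ to $v+\chi(v)$. The three colours give the three edges at $v$, so $A\psi=0$ forces this element to vanish. Therefore $u=0$. A cubic form in two or more complex variables has a non-trivial zero, so the complex dimension is at most one.

For the dodecahedron, the rotation group acts on the kernel and commutes with $I$. The group is perfect, so the action is trivial. The rotation of order five around $p$ multiplies $c_p$ by a primitive fifth root of unity. Hence $c_p=0$, so that $\Delta(u)=0$ and $u=0$.
\end{proof}

\subsection{The infinite cone}\label{sec:cone}

We construct $\Psi$ as an integral of discrete exponentials. This device is due to Kenyon \cite{Ke02}, and Dub\'edat \cite{Du15} used it for discrete holomorphic functions with monodromy in the plane.

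\begin{proof}[Proof of Proposition \ref{prop:Psi}]
Every $v\in\Lambda$ has a unique representation
\[
v=\sigma\sum_{j=0}^2m_j\omega^j,\qquad\sigma=\chi(v)^3=\pm1,\quad m_j\in\Z,\quad\sum_jm_j=1,
\]
and $\sigma\re(v\omega^{-j})=(3m_j-1)/2$. Since $\omega^j\equiv1+j(\omega-1)$ modulo $3\E$, we have $\chi(v)=\sigma\prod_j\omega^{jm_j}$. Define
\[
e_t(v):=\sigma\prod_j\big(\omega^j(1+\sigma t\omega^j)\big)^{-m_j}=\chi(v)^{-1}\prod_j(1+\sigma t\omega^j)^{-m_j}.
\]
The neighbour $v+\sigma\omega^k$ has sign $-\sigma$ and coordinates $1-m_j-\delta_{jk}$. With $x_j=\omega^j(1-\sigma t\omega^j)$ we thus get
\[
(Ae_t)(v)=-\sigma(x_0+x_1+x_2)\prod_jx_j^{m_j-1}=0.
\]
For $v=re^{i\vartheta}$ on the universal cover of the punctured plane, set
\[
\Psi(v):=\frac1{\Gamma(1/5)}\int_0^{e^{-i\vartheta}\infty}t^{-4/5}\,e_t(v)\,\mathrm dt.
\]
The rational function $e_t(v)$ is $\mathcal O(1/t)$ at infinity. Its poles are the points $t=-\sigma\omega^{-j}$ with $m_j\geq1$, and there $\re(tv)<0$. The ray can therefore be rotated by any angle up to $\pi/2$. The arguments of adjacent vertices differ by at most $\pi/3$, so one ray serves all three neighbours of $v$, and $A\Psi=0$. From $e_t(\zeta v)=\zeta^{-1}e_{\zeta t}(v)$ we get $\Psi(\zeta v)=e^{-2\pi i/5}\Psi(v)$, so $\Psi$ descends to $\mathcal K$. Since $e_t(1)=(1+t)^{-1}$, its values on the pentagon are $\Gamma(4/5)e^{-2\pi ik/5}$.

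We turn to the asymptotics. Write $t=\tau e^{-i\vartheta}$, $y=2\tau/(1+\tau^2)$ and $s_j=(3m_j-1)/(2r)\in[-1,1]$. Then
\[
|1+\sigma t\omega^j|^2=(1+\tau^2)(1+ys_j),\qquad\sum_jm_js_j=r.
\]
We have $s_j>0$ if $m_j\geq1$ and $s_j<0$ if $m_j\leq0$. In both cases $m_j\log(1+ys_j)\geq m_js_jy/2$, whence
\[
|e_t(v)|\leq(1+\tau^2)^{-1/2}e^{-ry/4}.
\]
The range $r^{-1/2}\leq\tau\leq r^{1/2}$ thus contributes $\mathcal O(e^{-c\sqrt r})$. In the other two ranges, for large $r$, expansion of the logarithms gives
\begin{align*}
e_t(v)&=\chi^{-1}e^{-r\tau}\big(1+\mathcal O(r\tau^2)\big)&&(\tau\leq r^{-1/2}),\\
e_t(v)&=\chi^{-2}\,t^{-1}e^{-r/\tau}\big(1+\mathcal O(r\tau^{-2})\big)&&(\tau\geq r^{1/2}).
\end{align*}
The first range contributes $v^{-1/5}\chi^{-1}+\mathcal O(r^{-6/5})$ and the second $\kappa_*\bar v^{-4/5}\chi^{-2}+\mathcal O(r^{-9/5})$. This proves \eqref{eq:Psi}.

For uniqueness, note that every vertex lies on three faces and every path of length two on exactly one. Hence, for finitely supported real $\psi$,
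\begin{equation}\label{eq:faces}
\|A\psi\|^2=\sum_FQ_F(\psi),\qquad Q_F(\psi):=\sum_i\big(\psi_i^2+2\psi_{i-1}\psi_{i+1}\big),
\end{equation}
where the $\psi_i$ are the values around the face $F$. On a hexagon,
\[
Q_F(\psi)=(\psi_1+\psi_3+\psi_5)^2+(\psi_2+\psi_4+\psi_6)^2 .
\]
On the pentagon, $Q_F$ has eigenvalue $1+2\cos(4\pi m/5)$ on the Fourier mode $m\in\Z/5\Z$, and this is positive unless $m=\pm1$.

Let $\psi$ be a solution with $\|\psi\|_\rho=o(\rho)$. After subtracting some $\re(c\Psi)$, we may assume that its modes $m=\pm1$ on the pentagon vanish. Here and below, $\eta:[0,\infty)\to[0,1]$ is smooth, with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. Apply \eqref{eq:faces} to $\eta(r/\rho)\psi$. The left side tends to zero as $\rho\to\infty$, and every term on the right is non-negative. Hence $\psi=0$ on the pentagon, and both alternate sums vanish on every hexagon. If $\psi$ vanishes on a face, then $A\psi=0$ makes it vanish at four consecutive vertices of each adjacent hexagon, and the alternate sums make it vanish at the other two. Thus $\psi=0$.
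\end{proof}

The next lemma says that a function of low energy on the flat lattice is close to the sample of a smooth function.

\begin{lemma}\label{lem:flat}
\mbox{}\\
For all sufficiently large $\ell$ and all $\psi\in\ell^2(\Lambda)$ there is $f:\CC\to\CC^2$, with Fourier transform supported in the disc of radius $1/\ell$, such that $\|f\|\leq\|\psi\|$ and $\|\psi-Sf\|\leq C\ell\,\|A\psi\|$.
\end{lemma}

\begin{proof}
At quasi-momentum $k$ the operator $A^2$ acts as $|\sum_je^{ik\cdot\omega^j}|^2$. This function vanishes only at the two Dirac points, where it has non-degenerate minima, and the Bloch fibres at these points are spanned by $\chi^{\pm1},\chi^{\pm2}$. The projection of $\psi$ onto the quasi-momenta within $1/\ell$ of the Dirac points is real, so it equals $Sf$ for some $f$ with the stated Fourier support. Poisson summation gives $\|f\|=\|Sf\|\leq\|\psi\|$. On the remaining quasi-momenta $|A|\geq c/\ell$.
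\end{proof}

\begin{lemma}\label{lem:cone}
\mbox{}\\
For finitely supported $\psi$ on $\mathcal K$, with $\rho$ running over $1,2,4,\dots$,
\[
\sup_\rho\rho^{-2/3}\|\psi\|_\rho\leq C\,\sup_\rho\rho^{1/3}\|A\psi\|_\rho.
\]
\end{lemma}

\begin{proof}
We use the rescaling argument familiar from gluing constructions. If the claim fails, there are $\psi_k$ for which the left side equals $1$ and is attained at $\rho_k$, while the right supremum tends to zero.

Suppose that $\rho_k$ has a bounded subsequence. A pointwise limit is then a non-zero solution of $A\psi=0$ with $\|\psi\|_\rho\leq\rho^{2/3}$. This contradicts Proposition \ref{prop:Psi}, because $\|\re(c\Psi)\|_\rho$ is comparable to $|c|\rho^{4/5}$ for large $\rho$.

Suppose that $\rho_k\to\infty$. For smooth sections $f$ compactly supported in the punctured cone, put
\[
f^{\rho}(z):=\rho^{-1}f(z/\rho),\qquad U_k(f):=\rho_k^{-2/3}\langle\psi_k,Sf^{\rho_k}\rangle .
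\]
For a fixed support, the $U_k$ are uniformly bounded with respect to the supremum norm. Moreover $\|Sf^{\rho_k}\|\to\|f\|$. Along a subsequence, therefore, $U_k(f)\to\langle u,f\rangle$ for a section $u$ with
\[
\|u\|_{L^2(\rho<r<2\rho)}\leq C\rho^{2/3}\qquad\text{for all }\rho>0.
\]
By \eqref{eq:taylor}, $U_k(Df)=\rho_k^{1/3}\langle A\psi_k,Sf^{\rho_k}\rangle+\mathcal O(\rho_k^{-1})\to0$, so $Du=0$. The powers $z^e$ are orthogonal on annuli and have norms proportional to $\rho^{1+e}$. Since $-1/3$ is not among the exponents \eqref{eq:exps}, we conclude that $u=0$.

Let $\xi$ be a smooth real function supported in a Euclidean disc of the punctured cone, and put $\phi_k:=\rho_k^{-2/3}\xi(\cdot/\rho_k)\psi_k$. Then $\|\phi_k\|+\rho_k\|A\phi_k\|\leq C_\xi$. Lemma \ref{lem:flat} with $\ell=\eps\rho_k$ gives $\|\phi_k-Sf_k^{\rho_k}\|\leq C_\xi\eps$, where the $f_k$ are bounded in $L^2$ and have Fourier support in the disc of radius $1/\eps$. The sequence $\xi f_k$ is precompact in the supremum norm, so $U_k(\xi f_k)\to0$. Since $\|\phi_k\|^2\leq U_k(\xi f_k)+C_\xi\eps$ and $\eps$ is arbitrary, $\|\phi_k\|\to0$. Covering the annulus $1\leq r\leq2$ by finitely many such discs contradicts the choice of $\rho_k$.
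\end{proof}

\subsection{From the surface to the graph}

We first show that $d$ controls the local geometry.

\begin{lemma}\label{lem:geo}
\mbox{}
\begin{enumerate}[i)]
\item For $x\in X$, the open ball of radius $\min\{d/6,\dist(x,P\setminus\{x\})\}$ around $x$ is a Euclidean disc if $x\notin P$, and a standard cone disc if $x\in P$.
\item A vertex on a closed walk of odd length at most $\ell$ is within distance $2\ell$ of $P$. There are at most $C\ell^2$ such vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical estimate for inner parallel curves \cite[Ch.~1]{BZ88}. In a polyhedral disc with boundary length $\ell$ and non-negative curvature of total mass $\Omega<2\pi$, the curve at distance $s$ from the boundary has length at most $\ell-(2\pi-\Omega)s$, as long as it is non-empty. Consequently, if a simple closed polygon of length $\ell$ in $X$ has at most five cone points on one side, that side lies within distance $3\ell/\pi<\ell$ of the polygon.

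{\it i)} The exponential map is a local isometry on the disc in question. If it is not injective, then at the first radius where injectivity fails two radii meet head-on. They form a simple geodesic loop at $x$, of length $\ell<d/3$. By the Gauss-Bonnet formula, a side on which the loop has angle $\theta$ at $x$ contains $3+3\theta/\pi>3$ cone points. If one side contains at most five, two of them are within $5\ell/2<d$ of each other, which is impossible. Otherwise each side contains six, $x\notin P$, and the loop is a smooth closed geodesic. Slide it parallel to itself until it first meets $P$. It meets only one cone point, since $\ell<d$, and it meets it only once, since the cone angle is less than $2\pi$. We obtain a simple loop of length $\ell$ with five cone points on one side, which is again impossible.

{\it ii)} The walk contains an odd cycle. Each side of this cycle contains an odd number of pentagons, so one side contains between one and five. This proves the first claim. The second follows because balls of radius $\rho$ have area at most $\pi\rho^2$ in non-negative curvature.
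\end{proof}

Until the end of \S\ref{sec:shift} we fix
\begin{equation}\label{eq:L}
L_0\leq L\leq d/12,\qquad h:=1/L,\qquad \kappa\in[0,\kappa_*],
\end{equation}
where $L_0$ is an absolute constant that will be enlarged finitely many times. The discs of radius $2L$ around the points of $P$ are disjoint standard cone discs.

For $100\leq\rho\leq L$, Lemma \ref{lem:geo} and a maximal separated net provide a {\it partition at scale $\rho$}. By this we mean smooth real functions $\xi_k$ with $|\nabla^j\xi_k|\leq C_j\rho^{-j}$ and $\sum_k\xi_k^2\leq1$, with equality where $r\geq\rho$. They are supported in discs of radius $\rho/8$ whose doubles are Euclidean and have bounded overlap.

Apply Lemma \ref{lem:cone} to $\eta(r/\ell)\psi$ near each $p$ and sum over dyadic annuli. This gives, for every $\psi$ on $G$,
\begin{equation}\label{eq:mass}
\|\psi\|_{\ell^2(r\leq\rho)}\leq C\,(\rho/\ell)^{2/3}\big(\ell\,\|A\psi\|+\|\psi\|\big),\qquad\rho\geq1,\quad 1\leq\ell\leq L,
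\end{equation}
the case $\rho>\ell/2$ being trivial.

For $u\in\dom^\infty_\kappa:=\bigcap_k\dom(D_\kappa^k)$ define
\[
\tn u:=\sum_{k=0}^5L^k\|D^ku\|,\qquad\Phi_\kappa:=\big(z^{-1/5},\kappa\bar z^{-4/5}\big),\qquad u^\flat:=u-\sum_p\eta_p\,c_p(u)\,\Phi_\kappa,
\]
where $\eta_p:=\eta(\dist(\cdot,p)/L)$.

\begin{lemma}\label{lem:reg}
\mbox{}\\
Let $u\in\dom_\kappa^\infty$ with $\tn u=1$, and let $0\leq j\leq2$. Then
\begin{gather}
|c_p(u)|+L\,|c_p(Du)|+\|u\|_{L^2(r\leq1)}\leq CL^{-4/5},\label{eq:reg1}\\
|\nabla^ju^\flat|\leq CL^{-7/5}r^{2/5-j}\qquad\text{for }\tfrac12\leq r\leq\tfrac32L,\label{eq:reg2}\\
\textstyle\sum_{r(v)>L}\ \sup_{\dist(\cdot,v)\leq2}|\nabla^ju|^2\leq CL^{-2j}.\label{eq:reg3}
\end{gather}
\end{lemma}

\begin{proof}
Rescale lengths by $1/L$, preserving the $L^2$ norm. The boundary parameter becomes $\kappa'=\kappa L^{-3/5}$. For $k\leq4$, Lemma \ref{lem:dbar} with $s=0$ gives
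\[
|c_p(D^ku)|+\big[D^ku-c_p(D^ku)\Phi_{\kappa'}\big](r)\leq C,\qquad r\leq\tfrac74.
\]
This implies \eqref{eq:reg1}. The section $\tilde u:=u+\frac53\kappa'c_p(Du)\,(\bar z^{1/5},0)$ satisfies $[D\tilde u](r)\leq Cr^{-1/5}$. Lemma \ref{lem:dbar} with $s=\frac12$, applied to its components, yields
\[
[f](r)\leq C\big(r^{2/5}+\kappa'r^{1/5}\big),\qquad f:=u-c_p(u)\Phi_{\kappa'} .
\]
Let $\mathsf B$ be the Euclidean disc of radius $r/8$ around a point at distance $r\leq\frac32$ from $p$. Interior elliptic and Sobolev estimates bound $r^j|\nabla^jf|$ at that point by $C\sum_{k\leq4}r^{k-1}\|D^kf\|_{L^2(\mathsf B)}$. Since $D^kf=D^ku$ for $k\geq1$, this is at most $C(r^{2/5}+\kappa'r^{1/5})$. For $r\geq1/(2L)$ we have $\kappa'\leq Cr^{3/5}$, and \eqref{eq:reg2} follows on undoing the scaling.

Finally, in the original variables, interior estimates on discs of radius comparable to $L$ give $\|\nabla^iu\|_{L^2(r>L/2)}\leq CL^{-i}$ for $i\leq4$. The Sobolev inequality on discs of radius $3$ then gives \eqref{eq:reg3}.
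\end{proof}

We transfer sections to the graph by sampling the regular part and replacing each defect function by the exact lattice solution:
\[
\J u:=Su^\flat+\gamma\sum_p\eta_p\re\big(c_p(u)\Psi\big).
\]

\begin{lemma}\label{lem:lift}
\mbox{}\\
For $u\in\dom_\kappa^\infty$ with $\tn u=1$ and any $\psi$ on $G$,
\begin{align}
\big|\|\J u\|-\|u\|\big|&\leq Ch^{3/5},\label{eq:J1}\\
\|(A\J-\J D)u\|&\leq Ch^{7/5},\label{eq:J2}\\
|\langle\psi,(A\J-\J D)u\rangle|&\leq C\big(h\|A\psi\|+h^2\|\psi\|\big)&&\text{if }\kappa=\kappa_*,\label{eq:J3}\\
\|(N\J-3\sqrt3\,\J I)u\|&\leq Ch^{3/5}&&\text{if }\kappa=0.\label{eq:J4}
\end{align}
\end{lemma}

\begin{proof}
Put $f_p:=c_p(u)\Phi_\kappa$ and $\Psi_p:=\gamma\re(c_p(u)\Psi)$. Let $\delta=6/5$ if $\kappa=\kappa_*$, and $\delta=4/5$ otherwise. By \eqref{eq:Psi},
\begin{equation}\label{eq:diff}
(\J-S)u=\sum_p\eta_p(\Psi_p-Sf_p),\qquad|\Psi_p-Sf_p|\leq C|c_p(u)|\,r^{-\delta}.
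\end{equation}
Hence $\|(\J-S)u\|\leq Ch^{3/5}$, and it suffices to prove \eqref{eq:J1} and \eqref{eq:J4} with $S$ in place of $\J$.

Lemma \ref{lem:reg} gives $|\nabla^ju|\leq CL^{-4/5}r^{-1/5-j}$ for $\frac12\leq r\leq\frac32L$. Together with \eqref{eq:reg3}, this shows that $\sum_F\sup_F|\nabla u|^2\leq Ch^{8/5}$, where $F$ runs over the hexagons. Now \eqref{eq:J4} follows from \eqref{eq:I}. For \eqref{eq:J1}, write $\|Su\|^2=\frac13\sum_F\sum_{v\in F}|Su(v)|^2$, with the sum over all faces. Replace $u$ by its central value on each hexagon and by zero on each pentagon. This changes both $\|Su\|$ and $\|u\|$ by $\mathcal O(h^{4/5})$ and makes them equal.

Next, $g:=(A\J-\J D)u$ decomposes as
\[
g=(AS-SD)u^\flat+\sum_p\big(A\eta_p\Psi_p-SD\eta_pf_p\big)-(\J-S)Du.
\]
The first term is estimated by \eqref{eq:taylor}, \eqref{eq:reg2} and \eqref{eq:reg3}. The last is estimated by \eqref{eq:diff} for $Du$ and by \eqref{eq:reg1}. Since $A\Psi_p=0$ and $Df_p=0$, the summand in the middle equals
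\[
[A,\eta_p](\Psi_p-Sf_p)+(AS-SD)(\eta_pf_p)-\eta_p(AS-SD)f_p .
\]
It is supported where $L/2-1\leq r\leq L+1$, and there it is $\mathcal O(L^{-9/5-\delta})$. Altogether,
\[
|g|\leq C\big(L^{-7/5}r^{-8/5}+L^{-9/5}r^{-\delta}\big)\quad\text{for }r\leq L+1,\qquad\|g\|_{\ell^2(r>L+1)}\leq Ch^2.
\]
This implies \eqref{eq:J2}. If $\kappa=\kappa_*$, the norm of $g$ on the region $\rho\leq r<2\rho$ is at most $Ch^2(\rho/L)^{-3/5}$ for $\rho\leq L+1$. By \eqref{eq:mass} with $\ell=L$, this region contributes at most
\[
Ch^2(\rho/L)^{1/15}\big(L\|A\psi\|+\|\psi\|\big)
\]
to $|\langle\psi,g\rangle|$. Summation over dyadic $\rho$ gives \eqref{eq:J3}.
\end{proof}

Let $K\geq6$ be an absolute constant, to be fixed in the next lemma. Let $\varphi:\R\to[0,1]$ be continuous and even, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$. Choose $j_0$ such that $\mu_{1-j_0}(\kappa)>2Kh$ and $\mu_{j_0}(\kappa)<-2Kh$ for all $\kappa\in[0,\kappa_*]$, and such that $\mu_{j_0}(0)>\mu_{j_0+1}(0)$. Let $\mathcal E$ be the span of orthonormal eigenvectors of $D_\kappa$ with labels $1-j_0,\dots,j_0$, and set
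\[
B:=D_\kappa|_{\mathcal E},\qquad T:=\J\varphi(LD_\kappa)|_{\mathcal E}:\mathcal E\to\ell^2(G).
\]
Since $\tn{\varphi(LD_\kappa)u}\leq CK^5\|u\|$, Lemma \ref{lem:lift} gives operator bounds for $T$ that do not depend on $\dim\mathcal E$. In particular $\|T\|\leq C$ once $K$ is fixed.

\begin{lemma}\label{lem:T}
\mbox{}\\
If $K$ and then $L_0$ are large enough, then for $|E|\leq2h$ and $0\leq m\leq h$,
\begin{equation}\label{eq:coer}
(A-E)^2+m^2TT^*\geq cm^2,\qquad(B-E)^2+m^2T^*T\geq cm^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\mathcal E$ be a unit vector. If $\|Bu\|\geq3h$, then $\|(B-E)u\|\geq m$. Otherwise $\|\varphi(LD_\kappa)u\|\geq1-3/K\geq\frac12$, and \eqref{eq:J1} gives $\|Tu\|\geq\frac14$. This proves the second inequality. For the first it likewise suffices to show that $\|T^*\psi\|\geq c$ when $\|\psi\|=1$ and $\|A\psi\|\leq3h$.

By \eqref{eq:mass} there is an absolute $\eps_1\in(0,1)$ with $\|\psi\|_{\ell^2(r\leq\eps_1L)}\leq\frac14$. Take a partition at scale $\eps_1L$. Then $\sum_k\|A\xi_k\psi\|^2\leq C(\eps_1L)^{-2}$. Apply Lemma \ref{lem:flat} to each $\xi_k\psi$ with $\ell=\eps_2L$, call the result $f_k$, and set $f:=\sum_k\xi_kf_k$. Bounded overlap gives
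\[
\textstyle\big\|\sum_k\xi_k^2\psi-Sf\big\|\leq C\eps_2/\eps_1\leq\frac14
\]
for a suitable absolute $\eps_2$. The section $f$ is smooth and vanishes near $P$, so $\J f=Sf$ and $\langle\psi,\J f\rangle\geq\frac12$. Moreover $L^i\|D^if\|\leq C$ for $i\leq6$, with $C$ independent of $K$. By \eqref{eq:J1} and the spectral theorem,
\[
\|\J(1-\varphi(LD_\kappa))f\|\leq C\tn{(1-\varphi(LD_\kappa))f}\leq C/K.
\]
Fix $K$ so that this is at most $\frac14$. The projection $f'$ of $f$ onto $\mathcal E$ then satisfies $\langle\psi,Tf'\rangle\geq\frac14$ and $\|f'\|\leq C$.
\end{proof}

\subsection{Comparison of the eigenvalues}

The operator $D_\kappa$ is not semibounded, so we cannot match eigenvalues by counting from one end of the spectrum. We use instead the symmetric matrix
\[
\bA_\kappa(E,m):=\begin{pmatrix}A-E&mT\\ mT^*&E-B\end{pmatrix}\qquad\text{on }\ell^2(G)\oplus\mathcal E.
\]
We write $\sig$ for the number of positive eigenvalues minus the number of negative ones.

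\begin{proposition}[Comparison up to a shift]\label{prop:comp}
\mbox{}\\
The matrix $\bA_\kappa(0,h)$ is invertible for $0\leq\kappa\leq\kappa_*$, and its signature $s$ is an even integer independent of $\kappa$. If $|\mu_j(\kappa_*)|\leq h$, then $k:=(n+s)/2+j$ lies in $[1,n]$ and $|\lambda_k-\mu_j(\kappa_*)|\leq Ch^2$.
\end{proposition}

\begin{proof}
Expanding the square, we find
\begin{multline}\label{eq:square}
\|\bA_\kappa(E,m)(\psi,u)\|^2=\|(A-E)\psi\|^2+m^2\|T^*\psi\|^2\\
+\|(B-E)u\|^2+m^2\|Tu\|^2+2m\langle\psi,(AT-TB)u\rangle.
\end{multline}
Let $|E|\leq2h$ and $0<m\leq h$. By \eqref{eq:coer}, the first four terms add up to at least $c\,\Sigma$, where
\[
\Sigma:=\|(A-E)\psi\|^2+m^2\|\psi\|^2+m^2\|u\|^2 .
\]
For $m=h$ the last term is $\mathcal O(h^{2/5}\Sigma)$ by \eqref{eq:J2}, which proves invertibility. The signature is even because the dimension $n+2j_0$ is even.

To see that the signature is locally constant in $\kappa$, choose $b$ with $2Kh<b<\min\{\mu_{1-j_0},-\mu_{j_0}\}$ and with $\pm b$ outside the spectrum at the given $\kappa$. For nearby parameters, the modes outside $[-b,b]$ are annihilated by $T$ and keep their signs. By \eqref{eq:krein}, the spectral subspace of $[-b,b]$ and the action of $D_\kappa$ on it vary continuously. So does $T$, because $c_p(u)$ and the values of $u$ at the vertices are continuous in the norm $\sum_{i\leq2}\|D^iu\|$.

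Now let $\kappa=\kappa_*$ and write $\mu_i=\mu_i(\kappa_*)$. By \eqref{eq:J3}, the last term of \eqref{eq:square} has modulus at most $C(h+h^2/m)\Sigma$. Hence $\bA_{\kappa_*}(E,m)$ is invertible for all $|E|\leq2h$ and $C_0h^2\leq m\leq h$, with $C_0$ absolute. On this connected set it has $(n+s)/2+j_0$ positive and $(n-s)/2+j_0$ negative eigenvalues. For $m=C_0h^2$ it differs from $(A-E)\oplus(E-B)$ by at most $\eps:=Ch^2$ in norm. With $i$ running from $1-j_0$ to $j_0$, Weyl's inequality gives
\begin{align*}
\#\{l:\lambda_l>E+\eps\}+\#\{i:\mu_i<E-\eps\}&\leq(n+s)/2+j_0,\\
\#\{l:\lambda_l<E-\eps\}+\#\{i:\mu_i>E+\eps\}&\leq(n-s)/2+j_0.
\end{align*}
In the first line take $E=\mu_j+2\eps$. The second count is then at least $j_0-j+1$, so at most $k-1$ eigenvalues of $A$ exceed $\mu_j+3\eps$. In the second line take $E=\mu_j-2\eps$. The second count is then at least $j_0+j$, so at most $n-k$ eigenvalues of $A$ lie below $\mu_j-3\eps$. Both assertions about $k$ follow.
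\end{proof}

\subsection{The shift of the labels}\label{sec:shift}

We now show that $s$ depends neither on the fullerene nor on $L$. For this we open a gap by passing to the Haldane Hamiltonian
\[
H_t:=A+itN .
\]
Its signature turns out to be a sum of twelve equal local contributions, in keeping with the physical picture of a fractional charge bound to a disclination \cite{RL13}. In this subsection all spaces and operators are complexified. The local components $(a,b)$ are no longer used, and $i$ is the imaginary unit of the complexification.

\begin{lemma}\label{lem:gap}
\mbox{}\\
There is an absolute $t_0\in(0,\frac16]$ such that
\[
H_t^2\geq ct^2\quad(h\leq t\leq t_0),\qquad\qquad H_t^2\geq\tfrac12A^2-Ch^{7/3}\quad(0\leq t\leq h).
\]
\end{lemma}

\begin{proof}
The anticommutator $\{A,N\}$ weights each walk of length three by the sum of its two turns, where a left turn, a right turn and a reversal count as $1$, $-1$ and $0$. Walks with exactly one reversal cancel in pairs. The other walks of non-zero weight make two equal turns and so follow a face. On a hexagon the two such walks from a vertex have the same endpoint and opposite weights. Thus $\{A,N\}$ is supported on the pentagons, and
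\begin{equation}\label{eq:H2}
\|H_t\psi\|^2\geq\|A\psi\|^2+t^2\|N\psi\|^2-Ct\,\|\psi\|^2_{\ell^2(r\leq1)}.
\end{equation}
Together with \eqref{eq:mass} for $\ell=L$, this proves the second inequality.

On $\Lambda$ the Bloch matrix of $A$ is invertible except at the Dirac points, where $N^2=-27$ by \eqref{eq:I}. Hence $\|\psi\|^2\leq C(\|A\psi\|^2+\|N\psi\|^2)$ on $\ell^2(\Lambda)$. Apply this to the functions $\xi_k\psi$ of a partition at scale $\rho_0$. The commutators contribute $C\rho_0^{-2}\|\psi\|^2$. For a large absolute $\rho_0$ we therefore obtain, on $G$,
\[
\|\psi\|^2\leq C\big(\|A\psi\|^2+\|N\psi\|^2+\|\psi\|^2_{\ell^2(r\leq\rho_0)}\big).
\]
Insert this in \eqref{eq:H2} and use \eqref{eq:mass} with $\ell=1/t$. For $h\leq t\leq1$ the result is
\[
\|H_t\psi\|^2\geq(c-Ct^{1/3})\big(\|A\psi\|^2+t^2\|\psi\|^2\big),
\]
which proves the first inequality for small $t_0$.
\end{proof}

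\begin{proposition}[Universality of the shift]\label{prop:shift}
\mbox{}\\
If $L_0$ is large enough, then $s=\sig H_{t_0}$, and this number is the same for all fullerenes with $d\geq12L_0$.
\end{proposition}

\begin{proof}
Take $\kappa=0$. By the choice of $j_0$, the space $\mathcal E$ is invariant under $I$, and $I$ commutes with $\varphi(LD_0)$. The Hermitian matrix $B_t:=B+3\sqrt3\,itI$ satisfies $B_t^2=B^2+27t^2$. By \eqref{eq:J2} and \eqref{eq:J4},
\[
\|H_tT-TB_t\|\leq Ch^{7/5},\qquad0\leq t\leq h.
\]
Consider the matrix
\[
\begin{pmatrix}H_t&mT\\ mT^*&-B_t\end{pmatrix},
\]
first with $m=h$ and $t$ increasing from $0$ to $h$, and then with $t=h$ and $m$ decreasing to $0$. Along this path the diagonal blocks of its square are at least $ch^2$, by \eqref{eq:coer} and Lemma \ref{lem:gap}. The off-diagonal blocks are $\mathcal O(h^{12/5})$. The matrix therefore stays invertible, and $s=\sig H_h-\sig B_h$.

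Scaling $B$ down to zero keeps $B_h$ invertible, and $iI$ has symmetric spectrum because $I$ is real and antisymmetric. So $\sig B_h=0$. Lemma \ref{lem:gap} now gives $s=\sig H_h=\sig H_{t_0}$.

Write $H=H_{t_0}$, so that $c\leq H^2\leq16$. The binomial series gives
\[
\sig H=\sum_{j\geq0}\Tr p_j(H),\qquad p_j(x):=\binom{2j}{j}4^{-j}\,\frac x4\Big(1-\frac{x^2}{16}\Big)^j,
\]
and $\|p_j(H)\|\leq\theta^j$ for an absolute $\theta<1$. Expand $p_j(H)$ into words of odd length in $A$ and $itN$. The diagonal entry at $v$ is a sum over closed walks through $v$ of length at most $4j+2$. If all these walks have even length, only words with an even number of factors $A$ contribute. Such words have an odd number of factors $itN$. The entry is then both purely imaginary and real, so it vanishes.

By Lemma \ref{lem:geo}, only vertices with $r\leq8j+4$ contribute to the trace, and $|\Tr p_j(H)|\leq C(j+1)^2\theta^j$. For $j\leq L_0/10$, all the contributing walks stay in the twelve standard cone discs, so $\Tr p_j(H)$ does not depend on the fullerene. The signatures of two fullerenes with $d\geq12L_0$ thus differ by at most $C\sum_{j>L_0/10}j^2\theta^j$, which is less than $1$ for large $L_0$.
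\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
We first compute the continuum eigenvalues along a family $G_w$. Since $G_{-w}=G_w$, we may assume that $w\equiv0$ or $w\equiv1$ modulo $\sqrt{-3}\,\E$. Let $w_0=\sqrt{-3}$ in the first case and $w_0=1$ in the second, and write $w/w_0=\varrho e^{i\phi}$. The transition maps of $G_w$ are $z\mapsto\zeta^kz+w\tau$, and $w\tau\equiv w_0\tau$ modulo $3\E$. Hence the bundles of $G_w$ and $G_{w_0}$ have the same transition functions. These commute with
\[
e^{\phi I/2}(a,b)=(e^{-i\phi/2}a,e^{i\phi/2}b).
\]
The formula $u'(\varrho e^{i\phi}z):=e^{\phi I/2}u(z)$ therefore maps sections for $G_{w_0}$ to sections for $G_w$. A direct computation gives
\begin{gather*}
Du'=\varrho^{-1}(Du)',\qquad\|u'\|=\varrho\|u\|,\\
c_p(u')=\varrho^{1/5}e^{-3i\phi/10}c_p(u),\qquad q_p(u')=\varrho^{4/5}e^{-3i\phi/10}q_p(u).
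\end{gather*}
It follows that $G_w$ and $G_{w_0}$ have the same $\alpha_j,\beta_j$, and that
\[
\mu_j(\kappa;G_w)=\varrho^{-1}\mu_j(\kappa\varrho^{-3/5};G_{w_0}).
\]
Applying \eqref{eq:pert} to $G_{w_0}$, we obtain for fixed $j$ and $\kappa$
\begin{equation}\label{eq:cont}
\mu_j(\kappa;G_w)=\alpha_j\,n^{-1/2}-\tfrac{5\pi}2\,\kappa\,\beta_j\,n^{-4/5}+\mathcal O(n^{-11/10}).
\end{equation}

The separation $d$ of $G_w$ is proportional to $\sqrt n$. Propositions \ref{prop:comp} and \ref{prop:shift}, with $L$ a small multiple of $\sqrt n$, give
\begin{equation}\label{eq:pre}
\lambda_{(n+s)/2+j}(G_w)=\mu_j(\kappa_*;G_w)+\mathcal O(n^{-1}),
\end{equation}
where $s$ is an absolute constant. To find it, take $w\equiv0$, so that $G_w$ is a leapfrog. By Proposition \ref{prop:zero} we have $\alpha_{-3}>0$, $\alpha_{-2}=0$ and $\beta_{-2}>0$. For large $n$, \eqref{eq:cont} and \eqref{eq:pre} then imply
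\[
\lambda_{(n+s)/2-3}>0>\lambda_{(n+s)/2-2}.
\]
Comparison with \eqref{eq:MWF} shows that $s=6$. Theorem \ref{thm:two} now follows from \eqref{eq:cont} and \eqref{eq:pre}.

Finally, let $G$ and $j$ be as in Theorem \ref{thm:main}, and put $L:=\min\{d/12,\,1/|\mu_j(\kappa_*)|\}$. If $L\geq L_0$, then \eqref{eq:main} is Proposition \ref{prop:comp} with $s=6$. If $L<L_0$, then $\mu_j(\kappa_*)^2+d^{-2}\geq(12L_0)^{-2}$, and \eqref{eq:main} follows from $\|A\|\leq3$ after enlarging $C$.
\end{proof}

\end{document}
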